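# A SHORT PROOF OF PATHWISE UNIQUENESS FOR THE STOCHASTIC NAVIER–STOKES EQUATION WITH THE ENSTROPHY MEASURE

Claude

*Autonomous unpublished manuscript*

The two-dimensional Navier–Stokes equation driven by space-time white noise is studied in the class of solutions that preserve the Gaussian measure $\mu_\nu$ of the enstrophy. An elementary proof is given of the theorem of Albeverio and Ferrario that pathwise uniqueness holds in this class for $\mu_\nu$-a.e. initial velocity. It consists of two Gaussian moment computations and a differential inequality for finitely many Fourier modes.

**1. Introduction.** This note concerns the Navier–Stokes equation on the torus $\mathbb T^2=[0,2\pi]^2$, with viscosity $\nu>0$ and additive space-time white noise. Solutions preserving the enstrophy measure $\mu_\nu$ were constructed in [1] (weak in the probabilistic sense) and in [4] (strong). The uniqueness statement of [4] requires the difference between the solution and an Ornstein–Uhlenbeck process to have some positive regularity. Albeverio and Ferrario ([2], Theorem 4.2) showed that invariance of $\mu_\nu$ can replace this requirement.

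The difficulty is that $\mu_\nu$-typical velocities are distributions, so the equation for the difference of two solutions contains singular products. In [2] the solutions are placed in Besov spaces, and their difference is shown to be smoother by maximal parabolic regularity. The products are then defined by a paraproduct estimate, and a contraction argument concludes. A later proof for stationary solutions ([7], Proposition 2.9) subtracts the Ornstein–Uhlenbeck process and relies on the Besov space theory of [4].

Our purpose is to prove the full theorem of [2] without these tools. We estimate only the modes $|k|\le N$ of the difference, so no singular product involving it has to be defined and none of its regularity has to be established. The nonlinearity contributes a small remainder and the quadratic form of a finite Gaussian matrix. Since every monomial in the Fourier coefficients has nonnegative mean under $\mu_\nu$, the norm of this matrix is controlled, uniformly in $N$, by a moment of one scalar Gaussian variable. No embedding theorem, dyadic decomposition or semigroup estimate is needed.

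Several ingredients are borrowed. The second moment computation in Proposition 3.1 and the use of invariance to bound time integrals are as in [2]. Frequency truncation with a remainder controlled by stationarity is used in [8] for hyperviscous Burgers equations. Measuring the difference of two flows in $H^{-1/2}$ is a known device (see, e.g., [5]), and the logarithm in Theorem 4.1 is that of Crippa and De Lellis [3]. Bounding a random matrix by traces of its powers is classical (see [10], and [6] for its use in PDEs with random data), as is the entrywise comparison of even traces (see [9]). What we add is Proposition 3.2, together with the observation that it suffices for uniqueness.

Section 2 writes the equation in Fourier variables. Section 3 contains the two Gaussian estimates, and Section 4 deduces uniqueness from them. The convergence of one numerical series is checked in the Appendix.

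**2. The Navier–Stokes equation in Fourier variables.** Let $\mathbb Z_0^2=\mathbb Z^2\setminus\{0\}$ and $k^\perp=(-k_2,k_1)$. A real, periodic, divergence-free vector distribution with zero mean has an expansion
$$
x=\sum_{k\in\mathbb Z_0^2}x_ke_k,\qquad e_k(\xi)=\frac{ik^\perp}{2\pi|k|}e^{ik\cdot\xi},\qquad x_{-k}=\overline{x_k}.
$$
(The factor $i$ ensures that $\overline{e_k}=e_{-k}$.) The space $\mathcal U'$ of these distributions is thus contained in the space $\mathcal X$ of all complex sequences $(x_k)_{k\in\mathbb Z_0^2}$ with $x_{-k}=\overline{x_k}$. We give $\mathcal X$ the product topology.

Let $A=-\Delta$, and let $B(u)$ be the divergence-free part of $(u\cdot\nabla)u$. The equation is
$$
du+[\nu Au+B(u)]\,dt=dw,\qquad u(0)=x. \tag{2.1}
$$
Here $w=\sum_k\beta_ke_k$, and the $\beta_k$ are standard complex Wiener processes on $(\Omega,\mathcal F,\mathbb P)$, independent apart from the relation $\beta_{-k}=\overline{\beta_k}$.

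If $h,l,k\in\mathbb Z_0^2$ and $h+l=k$, the component of $\frac12[(e_h\cdot\nabla)e_l+(e_l\cdot\nabla)e_h]$ along $e_k$ is
$$
c_{h,k}=-\frac{(h^\perp\cdot k)(l\cdot k)+(l^\perp\cdot k)(h\cdot k)}{4\pi|h||l||k|}.
$$
These are the coefficients of [2]. All we shall use about them is
$$
c_{h,k}=c_{k-h,k}\in\mathbb R,\qquad |c_{h,k}|\le\frac{|k|}{2\pi}. \tag{2.2}
$$
For an integer $N\ge1$, put $I_N=\{k\in\mathbb Z_0^2:|k|\le N\}$ and
$$
B_k^N(v,x)=\sum_{h:\ h,\,k-h\in I_N}c_{h,k}\,v_h\,x_{k-h},\qquad v,x\in\mathcal X.
$$
By (2.2) this bilinear form is symmetric. As in [2], the $k$th component $B_k(x)$ of the nonlinearity is defined as the limit of $B_k^N(x,x)$ in $L^2(\mu_\nu)$. The limit exists by Proposition 3.1 below, and we fix any Borel version $B_k:\mathcal X\to\mathbb C$ of it.

A *solution* of (2.1) is a process $u$ such that, $\mathbb P$-a.s., $u\in C([0,\infty);\mathcal X)$ and
$$
u_k(t)=x_k-\int_0^t\big[\nu|k|^2u_k(\tau)+B_k(u(\tau))\big]\,d\tau+\beta_k(t),\qquad k\in\mathbb Z_0^2,\ t\ge0, \tag{2.3}
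$$
with absolutely convergent integrals. This includes the solutions considered in [2], whose paths are continuous in a Besov space.

**3. The Gaussian measure of the enstrophy (and two estimates on the nonlinearity).** Choose one index from each pair $\{k,-k\}$. Under $\mu_\nu$, the corresponding coordinates $x_k$ are independent, rotation invariant complex Gaussian variables, with
$$
\int|x_k|^2\,d\mu_\nu=\sigma_k:=\frac1{2\nu|k|^2}.
$$
Since $\sum_k|k|^{-2s}\sigma_k<\infty$ for $s>0$, we have $\mu_\nu(\mathcal U')=1$. Moreover,
$$
\int x_{l_1}\cdots x_{l_n}\,d\mu_\nu\ \ge\ 0\qquad\text{for all }l_1,\dots,l_n\in\mathbb Z_0^2. \tag{3.1}
$$
Indeed, the monomial is a product of independent factors $x_k^p\,\overline{x_k}^{\,q}$. Such a factor has mean zero if $p\ne q$ and is nonnegative if $p=q$.

The first estimate concerns the truncation error. Set
$$
\delta_N=\sum_{\substack{h,l,k\in\mathbb Z_0^2,\ h+l=k\\ \max(|h|,|l|)>N}}\frac1{|k|\,|h|^2\,|l|^2}.
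$$
By Proposition A.1 this is the tail of a convergent series of positive terms. Hence $0<\delta_N<\infty$ and $\delta_N\to0$.

PROPOSITION 3.1. *For each $k$, the sequence $B_k^N(x,x)$ has a limit $B_k(x)$ in $L^2(\mu_\nu)$. If*
$$
r_k^N(x)=B_k(x)-B_k^N(x,x),\qquad R_N(x)=\sum_{k\in I_N}|k|^{-3}|r_k^N(x)|^2,
$$
*then $\int R_N\,d\mu_\nu\le\nu^{-2}\delta_N$.*

PROOF. When $h+l=h'+l'=k\neq0$, the formula for Gaussian fourth moments gives
$$
\int x_hx_l\,\overline{x_{h'}x_{l'}}\,d\mu_\nu=\sigma_h\sigma_l\,(\mathbf 1_{h'=h}+\mathbf 1_{h'=l}).
$$
Therefore, by (2.2), for $N'>N$,
$$
\int|B_k^{N'}(x,x)-B_k^N(x,x)|^2\,d\mu_\nu=2\sum c_{h,k}^2\,\sigma_h\sigma_l\le\frac1{\nu^2}\sum\frac{|k|^2}{|h|^2|l|^2},
$$
where both sums run over $h+l=k$ with $N<\max(|h|,|l|)\le N'$. The right-hand side is at most $\nu^{-2}|k|^3\delta_N$, so the sequence is Cauchy. Now let $N'\to\infty$, multiply by $|k|^{-3}$ and sum over $k\in I_N$. $\square$

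The second estimate concerns the linearization of the truncated nonlinearity. It is the main point of the proof.

PROPOSITION 3.2. *There are continuous functions $M_N:\mathcal X\to[0,\infty)$ such that*
$$
\Big|2\operatorname{Re}\sum_{k\in I_N}|k|^{-1}B_k^N(v,x)\,\overline{v_k}\Big|\le M_N(x)\sum_{k\in I_N}|k|^{1/2}|v_k|^2\qquad\forall\,v,x\in\mathcal X \tag{3.2}
$$
*and $\sup_N\int M_N^{10}\,d\mu_\nu<\infty$.*

PROOF. Define a matrix $H=H(x)$, indexed by $k,h\in I_N$, as follows. If $k-h\notin I_N$, let $H_{kh}=0$. Otherwise let
$$
H_{kh}=a_{kh}\,x_{k-h},\qquad a_{kh}=\frac1{|k|^{1/4}|h|^{1/4}}\Big(\frac{c_{h,k}}{|k|}+\frac{c_{k,h}}{|h|}\Big).
$$
The numbers $a_{kh}$ are real and symmetric in $k,h$, so $H$ is Hermitian. The left-hand side of (3.2) equals $|\sum_{k,h}H_{kh}z_h\overline{z_k}|$ with $z_k=|k|^{1/4}v_k$. Thus (3.2) holds with $M_N$ the operator norm of $H$, and
$$
M_N^{10}\le\operatorname{tr}H^{10}.
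$$

Put $b_k=|k|^{-1/8}$. From (2.2) and $|k-h|\le2|k||h|$ we get
$$
|a_{kh}|\le\pi^{-1}b_k^2\,b_h^2\le b_k\,b_h\,b_{k-h}. \tag{3.3}
$$
The trace is a sum over the cycles $k_1,\dots,k_{10},k_{11}=k_1$ in $I_N$ whose steps $l_i=k_i-k_{i+1}$ also lie in $I_N$. By (3.1) and (3.3),
$$
\int\operatorname{tr}H^{10}\,d\mu_\nu\le\sum_{\text{cycles}}\Big(\prod_{i=1}^{10}b_{k_i}^2\Big)\int\prod_{i=1}^{10}b_{l_i}x_{l_i}\,d\mu_\nu .
$$
The inequality between the arithmetic and geometric means gives
$$
\prod_{i=1}^{10}b_{k_i}^2\le\frac1{10}\sum_{j=1}^{10}|k_j|^{-5/2}.
$$
For each $j$, a cycle is determined by its vertex $k_j$ and its steps $l_1,\dots,l_{10}$. By (3.1) again, the sum can only increase if these eleven indices are allowed to range freely over $I_N$. Hence
$$
\int M_N^{10}\,d\mu_\nu\le\Big(\sum_{k\in\mathbb Z_0^2}|k|^{-5/2}\Big)\int\Big(\sum_{l\in I_N}b_lx_l\Big)^{10}d\mu_\nu .
$$
The first factor is finite; this is the reason for taking the tenth power. In the second, $\sum_{l\in I_N}b_lx_l$ is a real centered Gaussian variable with variance at most $(2\nu)^{-1}\sum_{l\in\mathbb Z_0^2}|l|^{-9/4}<\infty$. Its tenth moment is therefore bounded in $N$. $\square$

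The two propositions will be used through the single function
$$
\Phi_N=\frac8{\nu^3}M_N^4+\frac{2}{\nu\,\delta_N}R_N,\qquad\text{which satisfies}\qquad K:=\sup_N\int\Phi_N\,d\mu_\nu<\infty. \tag{3.4}
$$

**4. Pathwise uniqueness.** We begin with the class of solutions in which uniqueness is sought. Suppose that a solution $u^x$ of (2.1) is given for $\mu_\nu$-a.e. $x$. Following [2], we say that the family $\{u^x\}$ has *invariant measure* $\mu_\nu$ if
$$
\int\mathbb E f(u^x(t))\,d\mu_\nu(x)=\int f\,d\mu_\nu \tag{4.1}
$$
for every $t\ge0$ and every $\mu_\nu$-integrable Borel function $f\ge0$.

REMARK 4.1. Condition (4.1) presupposes that $\mathbb Ef(u^x(t))$ is measurable in $x$. It is then jointly measurable in $(t,x)$. For bounded continuous $f$ this follows from continuity in $t$, and for general $f$ from the monotone class theorem. So (4.1) may be integrated in time by Tonelli's theorem.

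The comparison of two solutions is deterministic.

THEOREM 4.1. *Let $u,\tilde u\in C([0,\infty);\mathcal X)$ satisfy (2.3) with the same $x$ and the same functions $\beta_k$. Put*
$$
v=u-\tilde u,\qquad y_N=\sum_{k\in I_N}|k|^{-1}|v_k|^2 .
$$
*Then, for all $N\ge1$ and $t\ge0$,*
$$
\log\Big(1+\frac{y_N(t)}{\delta_N}\Big)\le\int_0^t\big[\Phi_N(u(\tau))+\Phi_N(\tilde u(\tau))\big]\,d\tau. \tag{4.2}
$$

PROOF. The noise cancels in the difference, so each $v_k$ is locally absolutely continuous and $v_k(0)=0$. Since $B_k^N$ is bilinear and symmetric, for a.e. $t$,
$$
v_k'+\nu|k|^2v_k=-B_k^N(v,u)-B_k^N(v,\tilde u)-r_k^N(u)+r_k^N(\tilde u).
$$
Multiply by $2|k|^{-1}\overline{v_k}$, take real parts and sum over the finite set $I_N$. By (3.2),
$$
y_N'+2\nu\sum_{k\in I_N}|k||v_k|^2\le\sum_{U=u,\tilde u}\ \sum_{k\in I_N}\Big[M_N(U)|k|^{1/2}|v_k|^2+2|k|^{-1}|r_k^N(U)||v_k|\Big]. \tag{4.3}
$$
For any numbers $M,r\ge0$ we have
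$$
M|k|^{1/2}\le\frac\nu2|k|+\frac{8M^4}{\nu^3}|k|^{-1},\qquad 2|k|^{-1}r|v_k|\le\frac\nu2|k||v_k|^2+\frac2\nu|k|^{-3}r^2 .
$$
The first inequality follows by distinguishing the cases $|k|^{1/2}\ge2M/\nu$ and $|k|^{1/2}<2M/\nu$, and the second by completing the square. When they are inserted in (4.3), the four terms carrying the factor $\nu/2$ cancel the sum on the left. What remains is
$$
y_N'\le\sum_{U=u,\tilde u}\Big[\frac8{\nu^3}M_N(U)^4\,y_N+\frac2\nu R_N(U)\Big]\le\big[\Phi_N(u)+\Phi_N(\tilde u)\big](y_N+\delta_N).
$$
Dividing by $y_N+\delta_N$ and integrating gives (4.2). $\square$

Now let $\{u^x\}$ and $\{\tilde u^x\}$ be two families of solutions with the same Wiener process, both satisfying (4.1). Fix an integer $T\ge1$, and let $G_N^x$ be the right-hand side of (4.2) for $u^x,\tilde u^x$ at $t=T$. By (4.1) and (3.4),
$$
\int\mathbb E\,G_N^x\,d\mu_\nu(x)=2T\int\Phi_N\,d\mu_\nu\le2TK .
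$$
Fatou's lemma shows that $\liminf_N\mathbb E\,G_N^x<\infty$ for $\mu_\nu$-a.e. $x$. For such $x$, a second application gives
$$
\liminf_{N\to\infty}G_N^x<\infty\qquad\mathbb P\text{-a.s.} \tag{4.4}
$$
On the other hand, suppose that the two paths differ, so that $v_k(t)\ne0$ for some $k$ and some $t\le T$. Then (4.2) gives, for $N\ge|k|$,
$$
G_N^x\ge\log\Big(1+\frac{|v_k(t)|^2}{|k|\,\delta_N}\Big),
$$
which tends to infinity because $\delta_N\to0$. By (4.4), this happens with probability zero. Taking the union of the exceptional sets over $T=1,2,\dots$, we arrive at the theorem of Albeverio and Ferrario.

THEOREM 4.2. *Let $\nu>0$. Let $\{u^x\}$ and $\{\tilde u^x\}$ be families of solutions of (2.1) on one probability space, driven by the same Wiener process, each with invariant measure $\mu_\nu$. Then, for $\mu_\nu$-a.e. $x$,*
$$
\mathbb P\big(u^x(t)=\tilde u^x(t)\ \text{ for all }t\ge0\big)=1 .
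$$

REMARK 4.2. The only path regularity assumed is continuity of each Fourier coefficient. Thus the set $S$ in Theorem 4.2 of [2] may be taken to be $\mathcal U'$ itself, or any Sobolev or Besov space of full measure, including those used in [2].

REMARK 4.3. The proof also covers two solutions with the same random initial value and the same noise, each having law $\mu_\nu$ at every time. In that case $\mathbb E\,G_N\le2TK$, and one application of Fatou's lemma is enough. It applies, moreover, to arbitrary coefficients satisfying (2.2), whether or not they come from a pointwise product.

## APPENDIX

Here we justify the convergence used in the definition of $\delta_N$.

PROPOSITION A.1. *We have*
$$
\sum_{\substack{h,l,k\in\mathbb Z_0^2\\ h+l=k}}\frac1{|k|\,|h|^2\,|l|^2}\le3\Big(\sum_{k\in\mathbb Z_0^2}|k|^{-5/2}\Big)^2<\infty .
$$

PROOF. Let $p\le q\le r$ be the numbers $|k|,|h|,|l|$ in increasing order. Then $|k||h|^2|l|^2\ge p^2q^2r\ge(pq)^{5/2}$. So the general term is at most
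$$
(|h||l|)^{-5/2}+(|k||h|)^{-5/2}+(|k||l|)^{-5/2}.
$$
Any two of the three indices determine the third, and the bound follows. $\square$
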